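\documentclass{article}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{bbm}
\usepackage[pdfencoding=auto]{hyperref}

\theoremstyle{definition}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{definition}[equation]{Definition}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}

\newcommand{\unit}{\mathbbm{1}}
\newcommand{\twocomp}{{}^{\wedge}_2}
\newcommand{\Pihat}{\hat{\Pi}}
\newcommand{\What}{\hat{W}}
\newcommand{\Hbar}{\overline{H}}
\newcommand{\Abar}{\overline{\mathcal{A}}}
\newcommand{\calA}{\mathcal{A}}
\newcommand{\bbC}{\mathbb{C}}
\newcommand{\bbF}{\mathbb{F}}
\newcommand{\bbQ}{\mathbb{Q}}
\newcommand{\bbR}{\mathbb{R}}
\newcommand{\bbZ}{\mathbb{Z}}
\newcommand{\KQ}{\mathit{KQ}}
\newcommand{\KGL}{\mathit{KGL}}
\newcommand{\kq}{\mathit{kq}}
\newcommand{\kgl}{\mathit{kgl}}
\newcommand{\HP}{\mathit{HP}}
\newcommand{\Sq}{\mathrm{Sq}}
\DeclareMathOperator{\cd}{cd}
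\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\map}{map}
\DeclareMathOperator{\rank}{rank}

\title{The eta-inverted sphere by counting cells}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
  We give a short calculation of the $\eta$-inverted motivic stable
  homotopy ring of the two-complete sphere over any field of
  characteristic not 2 and finite virtual 2-cohomological dimension.
  Wilson's theorems for fields of cohomological dimension at most 2 and
  for the rational numbers, including the products, are special cases.
\end{abstract}

\section{Introduction}

The ring $\pi_{**}(\unit\twocomp)[\eta^{-1}]$ was first determined over
$\bbC$, where Guillou and Isaksen \cite{GI} conjectured its form and
Andrews and Miller \cite{AM} proved the conjecture. Guillou and Isaksen
\cite{GI-Real} went on to treat $\bbR$. Wilson \cite{Wilson} combined
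these calculations with a Hasse principle and Massey product arguments
to treat $\bbQ$ and the fields with $\cd_2(F)\leq 2$. Ormsby and
R\"ondigs \cite{OR} reached further fields with the slice spectral
sequence. Bachmann and Hopkins \cite{BH} settled all fields of
characteristic not 2 by resolving the $\eta$-inverted sphere by two
copies of connective Witt theory.

This paper gives a shorter route to Wilson's theorems. It uses none of
the results just mentioned, runs no spectral sequence, and treats all
the fields by one argument.

Throughout, $F$ is a field of characteristic not 2 with
$\cd_2(F(\sqrt{-1}))<\infty$. The torsion in its Witt ring $W=W(F)$
then has bounded exponent \cite[\S35]{EKM}, \cite{OVV}. We write
$\What=\varprojlim W/2^i$. Passing to the perfect closure changes
neither $W$ nor $\pi_{**}(\unit\twocomp)$ \cite{EK}, so we assume $F$ is
perfect. The \emph{stem} of a bidegree $(s,w)$ is $s-w$. For a motivic
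spectrum $E$ put $\Pi_t(E)=\bigoplus_w\pi_{t+w,w}(E)$, and put
$\Pihat_t(F)=\Pi_t(\unit\twocomp)$. We start from the following standard
consequence of Morel's work.

\begin{proposition}
  \label{prop:zero}
  We have $\Pihat_t(F)=0$ for $t<0$ and
  $\Pihat_0(F)[\eta^{-1}]=\What[\eta^{\pm1}]$. The ring $\What$ is local
  with residue field $\bbF_2$.
\end{proposition}

\begin{proof}
  By \cite{Morel12}, $\pi_{s,w}(\unit)=0$ for $s<w$ and
  $\pi_{w,w}(\unit)=K^{MW}_{-w}(F)$, which is $W\eta^w$ for $w\geq1$.
  Hence the negative stems of $\unit\twocomp$ vanish and
  \begin{equation}
    \label{eq:zero}
    \pi_{w,w}(\unit\twocomp)=\Ext(\bbZ/2^\infty,K^{MW}_{-w}(F)).
  \end{equation}
  For $w\geq1$ this is $\What\eta^w$, as the torsion of $W$ is bounded.
  The kernel of the rank map $W\to\bbF_2$ is generated by the elements
  $\langle a\rangle-1$, whose squares are divisible by 2. Thus $W/2$ is
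  local with residue field $\bbF_2$, and so is $\What$.
\end{proof}

The full answer is the homology of a small differential graded algebra.

\begin{theorem}
  \label{thm:main}
  Give $\What[P,v]/(v^2)$ the grading $|P|=4$, $|v|=3$ and the
  $\What$-linear derivation $d$ with $dP=8v$ and $dv=0$. There is an
  isomorphism of graded $\What[\eta^{\pm1}]$-algebras
  \begin{equation*}
    \Pihat_*(F)[\eta^{-1}]\cong
    H_*\bigl(\What[P,v]/(v^2),\,d\bigr)[\eta^{\pm1}].
  \end{equation*}
  In particular,
  \begin{equation*}
    \Pihat_t(F)[\eta^{-1}]\cong
    \begin{cases}
      \What[\eta^{\pm1}] & t=0\\
      (\What/8n)[\eta^{\pm1}] & t=4n-1,\ n\geq1\\
      \ker(8n\colon\What\to\What)[\eta^{\pm1}] & t=4n,\ n\geq1\\
      0 & \text{otherwise.}
    \end{cases}
  \end{equation*}
\end{theorem}

Sections \ref{sec:cd2} and \ref{sec:Q} read off Wilson's statements.
Taking $F=\bbC$ or $\bbR$ recovers the calculations of \cite{AM} and
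\cite{GI-Real}.

The proof counts cells. Let $R$ be the ordinary ring spectrum whose
homotopy groups are the weight zero part of $\Pihat_*(F)[\eta^{-1}]$, and
let $k$ be two-complete connective Witt theory, viewed as an $R$-module.
A rank inequality for $\Sq^2$ shows that $k$ needs \emph{at most} one
cell in each dimension $0,4,8,\dots$ and no others (section
\ref{sec:cells}). An operation $\varphi\colon k\to\Sigma^4k$ made from
the third Adams operation satisfies $\varphi^n(e)\equiv e^{2n+1}$ on the
quaternionic projective space $\HP^{2n+1}$, so $k$ needs \emph{at least}
these cells, and $\varphi$ shifts them down (section \ref{sec:fields}).
The fiber of $\varphi$ is therefore $R$.

The closest earlier work is \cite{BH}, and we owe to it the fiber
sequence, the operation $\varphi$, and the idea of testing $\varphi$
through its iterates. Bachmann and Hopkins prove more than we do: their
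sequence is 2-local, is a sequence of motivic spectra, and exists over
all fields of characteristic not 2. For this they compute the Witt
homology of connective Witt theory exactly. That requires the spectrum
$\underline{K}^W$ and its effectivity, a completeness theorem deduced
from slice convergence, and a Bockstein spectral sequence of filtered
modules. They then change base to quadratically closed fields and study
$\varphi$ on the homology of special linear cobordism. Our point is that
an upper bound is enough, and that the bound can be read off after
discarding all coefficients of positive weight, so that it does not
depend on the field. Together with the calculation on $\HP^{2n+1}$ and
the classical homotopy limit theorem for Hermitian $K$-theory, it
replaces all of those steps. Like \cite{BH}, we need the motivic
cohomology of very effective Hermitian $K$-theory and the existence of a
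stable Adams operation; we quote these from \cite{ARO} and \cite{FH}.

\section{Cell structures after inverting \texorpdfstring{$\eta$}{eta}}
\label{sec:cells}

Let $H$ be the mod 2 motivic cohomology spectrum. A motivic spectrum is
\emph{$n$-connective} if its homotopy sheaves vanish in stems below $n$.
We use the following consequence of Morel's homotopy $t$-structure
\cite{Morel03, Morel12}.
\begin{itemize}
\item[(M)] If $Z$ is $n$-connective then so is $H\wedge Z$. The homotopy
  sheaves of $H\wedge Z$ in stem $n$ are those of $Z$ modulo $2$ and
  $\eta$.
\end{itemize}
Put $Q=\unit/2\wedge\unit/\eta$. Then $H\wedge Q$ is the sum of $H$ and
three suspensions of $H$ of positive stem. In this section
\emph{complete} means $(2,\eta)$-complete, and
$\hat E=\varprojlim E/(2^i,\eta^i)$. Completion does not change
$E\wedge Q$, so it does not change $H\wedge E$. By \cite[Theorem
1]{HKO-Convergence} and \cite[Proposition 5.10]{WO}, the map
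$\unit\twocomp\to\hat\unit$ is an isomorphism on $\pi_{**}$.

Define ordinary spectra
\begin{equation*}
  LE=\map(\unit,\hat E[\eta^{-1}]),\qquad R=L\unit.
\end{equation*}
The functor $L$ is exact and lax symmetric monoidal, so $R$ is a
commutative ring spectrum and $L$ takes values in $R$-modules. Powers of
$\eta$ identify $L(\Sigma^{t+w,w}E)$ with $\Sigma^tLE$. We have
$\Pihat_*(F)[\eta^{-1}]=(\pi_*R)[\eta^{\pm1}]$, and by proposition
\ref{prop:zero}, $R$ is connective with $\pi_0R=\What$. Thus $\bbF_2$ is
an $R$-module. For an $R$-module $N$ put
$h^n(N)=[N,\Sigma^n\bbF_2]_R$.

\begin{definition}
  A connective motivic spectrum $E$ has \emph{finite type} if there is
  an equivalence of $H$-modules
  $H\wedge E\simeq\bigvee_x\Sigma^{t_x+w_x,w_x}H$, where
  $t_x,w_x\geq0$ and only finitely many $x$ have any given stem $t_x$.
  In this case put $\Hbar(E)=\bbF_2\otimes_{H^{**}}H^{**}(E)$. It is an
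  $\bbF_2$-vector space with the dual basis $\{x^*\}$.
\end{definition}

The kernel of $H^{**}\to\bbF_2$ consists of the classes of positive
weight, so the Steenrod operations preserve it. By the Cartan formula
they act on $\Hbar(E)$. The operation $\Sq^2$ raises both stem and weight
by one. It is a differential on $\Hbar(E)$, because
$\Sq^2\Sq^2=\tau\Sq^3\Sq^1$ and $\tau$ has weight one \cite{Voevodsky}.
We grade its cohomology by stem.

\begin{proposition}
  \label{prop:cells}
  If $E$ has finite type, then $LE$ is a connective cell $R$-module with
  finitely many cells in each dimension, and
  \begin{equation*}
    \dim h^n(LE)\leq\dim H^n(\Hbar(E),\Sq^2).
  \end{equation*}
\end{proposition}

\begin{proof}
  We first attach one cell for each $x$, as in the usual topological
  construction. Put $Y_0=\hat E$. Suppose that $Y_n$ is complete, that
  $Y_n\wedge Q$ is bounded below, and that $H\wedge Y_n$ is the quotient
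  of $H\wedge E$ by the summands with $t_x<n$. By lemma
  \ref{lem:hurewicz} below, each $x$ of stem $n$ is the Hurewicz image of
  a map $\Sigma^{n+w_x,w_x}\hat\unit\to Y_n$. Let $V_n$ be the finite
  wedge of these spheres and let $Y_{n+1}$ be the cofiber of
  $V_n\to Y_n$. Then $Y_{n+1}$ satisfies the same hypotheses with $n+1$
  in place of $n$.

  Let $E_n$ be the fiber of $\hat E\to Y_{n+1}$. There are cofiber
  sequences $E_{n-1}\to E_n\to V_n$, and $H\wedge E_n$ is the sum of the
  summands of $H\wedge E$ with $t_x\leq n$. Lemma \ref{lem:hurewicz} also
  shows that $LY_{n+1}$ is $(n+1)$-connective. Hence the $LE_n$ are the
  skeleta of a cell structure on $LE$ with one $n$-cell for each $x$ of
  stem $n$. Its cellular cochain complex with coefficients in $\bbF_2$ is
  the vector space $\Hbar(E)$ with some differential $\delta$.

  Next we find the leading term of $\delta$. Let $x$ have stem $n$, let
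  $y$ have stem $n+1$, and put $j=w_y-w_x$. The corresponding entry of
  $V_{n+1}\to\Sigma E_n\to\Sigma V_n$ is an element
  $a\in\pi_{j,j}(\hat\unit)$. The coefficient of $y^*$ in $\delta x^*$ is
  $r(a)$, where $r$ denotes the composite
  $\pi_{j,j}(\hat\unit)\to\What\to\bbF_2$. By \eqref{eq:zero},
  $\pi_{j,j}(\hat\unit)/2=K^{MW}_{-j}(F)/2$.
  \begin{itemize}
  \item If $j<0$, this group is generated by multiples of symbols $[c]$,
    and $[c]$ maps to the even rank class $\langle c\rangle-1$. So
    $r(a)=0$.
  \item If $j=0$, then $r(a)$ is the Hurewicz image of $a$. This is zero
    because $H\wedge E_n\to H\wedge E_{n+1}$ is split injective.
  \item If $j=1$, then $a=\eta b$ with $b\in\pi_{0,0}(\hat\unit)$. Pass
    to $E_{n+1}/E_{n-1}$, discard the $(n+1)$-cells other than $y$, and
    collapse the $n$-cells other than $x$. By naturality, the
    coefficient of $y^*$ in $\Sq^2x^*$ can be computed in the cone of
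    $a$. This cone maps to the cone of $\eta$, by the identity on the
    bottom cell and by $b$ on the top cell. As $\Sq^2$ detects $\eta$,
    the coefficient is $r(b)=r(a)$.
  \end{itemize}
  Therefore $\delta$ is the sum of $\Sq^2$ and terms that raise the
  weight by at least two.

  In a fixed stem, choose homogeneous classes whose images under $\Sq^2$
  are a basis for the image of $\Sq^2$. Their images under $\delta$ are
  linearly independent, as one sees from the terms of lowest weight. So
  $\rank\delta\geq\rank\Sq^2$ in every stem. Each stem is finite
  dimensional, and the inequality follows.
\end{proof}

\begin{lemma}
  \label{lem:hurewicz}
  Let $Y$ be complete, with $Y\wedge Q$ bounded below and $H\wedge Y$
  $n$-connective. Then $\Pi_t(Y)=0$ for $t<n$, and
  $\Pi_n(Y)\to\Pi_n(H\wedge Y)$ is surjective.
\end{lemma}

\begin{proof}
  Both 2 and $\eta$ act nilpotently on $Y\wedge Q$. By (M), the lowest
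  nonzero stem of homotopy sheaves of $Y\wedge Q$ remains nonzero in
  $H\wedge Y\wedge Q$. So $Y\wedge Q$ is $n$-connective, and (M) gives a
  surjection
  \begin{equation*}
    \Pi_n(Y\wedge Q)\to\Pi_n(H\wedge Y\wedge Q)=\Pi_n(H\wedge Y).
  \end{equation*}
  The tower $Y/(2^i,\eta^i)$ begins with $Y\wedge Q$, and its successive
  fibers are finite extensions of spectra $\Sigma^{j,j}Y\wedge Q$. Hence
  its terms are $n$-connective and its maps are surjective on $\Pi_n$.
  The Milnor sequence now shows that $\Pi_t(Y)=0$ for $t<n$ and that
  $\Pi_n(Y)\to\Pi_n(Y\wedge Q)$ is surjective.
\end{proof}

We apply this to the very effective covers $\kq$ and $\kgl$ of Hermitian
and algebraic $K$-theory. By \cite[\S2]{ARO}, the Hopf map and the Bott
element give cofiber sequences
\begin{equation*}
  \Sigma^{1,1}\kq\to\kq\to\kgl,\qquad
  \Sigma^{2,1}\kgl\to\kgl\to H\bbZ,
\end{equation*}
and $H^{**}(\kq)=\calA/(\calA\Sq^1+\calA\Sq^2)$, where $\calA$ is the
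motivic Steenrod algebra. The next calculation is a standard one with
Margolis homology; compare \cite{GI} and \cite[\S6]{BH}.

\begin{proposition}
  \label{prop:kq}
  The spectrum $\kq$ has finite type, and $H^*(\Hbar(\kq),\Sq^2)$ is
  $\bbF_2$ in stems $0,4,8,\dots$ and zero in all other stems.
\end{proposition}

\begin{proof}
  The Hopf map, the Bott element of $\kgl$, and 2 all have trivial mod 2
  Hurewicz image. So $H\wedge\kq$ is a retract of $H\wedge H$, which has
  finite type \cite{HKOe}. The ring $H_{**}$ is connected for the grading
  $s-2w$, and $H_{**}H$ is bounded below for this grading. A retract of
  $H\wedge H$ is therefore again free, and $\kq$ has finite type.

  By \cite{Voevodsky, HKOe}, the Hopf algebra
  $\Abar=\bbF_2\otimes_{H^{**}}\calA$ is dual to
  $\bbF_2[\xi_1,\xi_2,\dots]\otimes\Lambda[\tau_0,\tau_1,\dots]$, with
  $\xi_n$ in stem $2^n-1$ and $\tau_n$ in stem $2^n$. We use the
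  conjugates of Milnor's generators, so that
  \begin{equation*}
    \Delta\xi_n=\sum_i\xi_i\otimes\xi_{n-i}^{2^i},\qquad
    \Delta\tau_n=1\otimes\tau_n+\sum_i\tau_i\otimes\xi_{n-i}^{2^i}.
  \end{equation*}
  Right multiplication by $\Sq^1$ and by $\Sq^2$ are dual to the
  derivations $\partial/\partial\tau_0$ and
  $\partial/\partial\xi_1+\tau_0\,\partial/\partial\tau_1$. The dual of
  $\Hbar(\kq)$ is their common kernel,
  \begin{equation*}
    \bbF_2[\xi_1^2,\xi_2,\xi_3,\dots]\otimes\Lambda[\tau_2,\tau_3,\dots].
  \end{equation*}
  Left multiplication by $\Sq^2$ is dual to the derivation
  $\xi_{n+1}\mapsto\xi_n^2$, $\tau_n\mapsto0$. As a complex, the first
  factor is the tensor product over $n\geq1$ of the Koszul complexes
  $\bbF_2[\xi_n^2]\{1,\xi_{n+1}\}$, each with homology $\bbF_2$. What
  remains is an exterior algebra on classes of stems $4,8,16,\dots$.
\end{proof}

\section{Fields of finite virtual cohomological dimension}
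\label{sec:fields}

We use four facts about the Hermitian $K$-theory ring spectrum $\KQ$ and
its invertible Bott element $\beta\in\pi_{8,4}(\KQ)$.

\begin{enumerate}
\item[(K1)] For $w>t$, the group $\pi_{t+w,w}(\KQ)$ is $W$ if $4\mid t$
  and is zero otherwise, and $\eta$ acts bijectively in this range. As a
  $W$-algebra, $\pi_{**}(\KQ)[\eta^{-1}]=W[\eta^{\pm1},\beta^{\pm1}]$.
  The map $\kq\to\KQ$ is an isomorphism on $\pi_{t+w,w}$ for
  $t,w\geq0$. See \cite{Schlichting, ARO}.

\item[(K2)] The map $\KQ/2\to\KGL^{hC_2}/2$ is an isomorphism on
  $\pi_{**}$ \cite{HKO-Limit, BKSO}, and its target is $\eta$-complete
  \cite[\S3]{RSO-Limit}. Hence $\KQ\twocomp\to\widehat{\KQ}$ is an
  isomorphism on $\pi_{**}$.

\item[(K3)] The pointed suspension spectrum of $\HP^m$ is built from one
  cell $S^{4j,2j}$ for each $1\leq j\leq m$ \cite[proof of Proposition
  3.1]{RSO-Cell}. Let $u\in\KQ^{4,2}(\HP^m)$ be the class of the
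  tautological symplectic plane bundle, let $u_0$ be the class of the
  hyperbolic symplectic plane, and put $e=u-u_0$. Then
  $\KQ^{**}(\HP^m)=\KQ^{**}[e]/(e^{m+1})$ \cite{PW-Borel, PW-BO}.

\item[(K4)] The Adams operation $\psi^3$ is a ring endomorphism of
  $\bigoplus_i\KQ^{4i,2i}(X)$, natural in the smooth scheme $X$. It sends
  $\beta$ to $\beta^3$, and the class $z$ of a symplectic plane bundle to
  $z^3-3\beta^{-1}z$. Define $\omega$ by $\psi^3(e)=\omega e$ on $\HP^1$.
  There is a map of ring spectra $\Psi\colon\KQ\to\KQ[1/3]$ that acts on
  $\KQ^{4i,2i}(X)$ as $\omega^{-i}\psi^3$ \cite[\S5]{FH}.
\end{enumerate}

Hyperbolic classes such as $u_0$ are annihilated by $\eta$. So after
inverting $\eta$, (K4) gives $\psi^3(e)=e^3-3\beta^{-1}e$ and
$\omega=-3\beta^{-1}$, and hence
\begin{equation}
  \label{eq:adams}
  \Psi(\beta)=9\beta,\qquad \Psi(e)=e\,(1-\beta e^2/3).
\end{equation}

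Put $K=L(\KQ)$ and let $k$ be its connective cover. By (K1), (K2) and
the bound on the torsion of $W$, we have $\pi_*K=\What[\beta^{\pm1}]$ and
$\pi_*k=\What[\beta]$, with $\beta$ now in degree 4.

Recall that the \emph{almost perfect} $R$-modules include the connective
cell modules with finitely many cells in each dimension, and are closed
under cofibers and retracts. The lowest homotopy group of such a module
is finitely generated over $\pi_0R$ \cite[\S7.2.4]{Lurie}.

\begin{proposition}
  \label{prop:upper}
  The $R$-module $k$ is almost perfect. The group $h^n(k)$ has dimension
  at most one for $n=0,4,8,\dots$ and vanishes for all other $n$.
\end{proposition}

\begin{proof}
  Let $k'=\map(\unit,\kq\twocomp[\eta^{-1}])$, a module over
  $\map(\unit,\unit\twocomp[\eta^{-1}])\simeq R$. By (K1) and (K2), the
  composite $k'\to L(\kq)\to K$ is a connective cover. Since $L(\kq)$ is
  connective, the second map factors through $k$. Thus $k$ is a retract
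  of $L(\kq)$, and propositions \ref{prop:cells} and \ref{prop:kq} apply.
\end{proof}

As 3 is invertible after completion, $\Psi$ induces $R$-module
endomorphisms $\psi$ of $K$ and $k$. The map $\psi-1\colon k\to k$ is
zero on $\pi_0$, so its composite with the truncation $k\to\What$ is
null. The fiber of this truncation is $\beta\colon\Sigma^4k\to k$. We may
therefore choose an $R$-module map
\begin{equation*}
  \varphi\colon k\to\Sigma^4k\quad\text{with}\quad\beta\varphi=\psi-1.
\end{equation*}
The composite of $\varphi$ with the unit $R\to k$ is null because
$\pi_{-4}k=0$. Write $\varepsilon\in h^0(k)$ for the map
$k\to\What\to\bbF_2$.

\begin{proposition}
  \label{prop:fiber}
  The sequence $R\to k\xrightarrow{\varphi}\Sigma^4k$ is a cofiber
  sequence of $R$-modules.
\end{proposition}

\begin{proof}
  Lemma \ref{lem:lower} below shows that $\varepsilon\varphi^n\in
  h^{4n}(k)$ is nonzero for every $n\geq0$. By proposition
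  \ref{prop:upper} these classes are a basis of $h^*(k)$. Hence
  \begin{equation*}
    0\to h^*(\Sigma^4k)\xrightarrow{\varphi^*}h^*(k)\to h^*(R)\to0
  \end{equation*}
  is exact, and the cofiber $C$ of the induced map $k/R\to\Sigma^4k$ has
  $h^*(C)=0$. The module $C$ is almost perfect. If it had a lowest
  nonzero homotopy group $\pi_nC$, then Nakayama's lemma would give
  $h^n(C)=\Hom_{\What}(\pi_nC,\bbF_2)\neq0$. So $C=0$.
\end{proof}

\begin{lemma}
  \label{lem:lower}
  The class $\varepsilon\varphi^n$ is nonzero for every $n\geq0$.
\end{lemma}

\begin{proof}
  Let $m=2n+1$ and $X=L(\Sigma^\infty\HP^m)$. Write
  $k^*(X)=[X,\Sigma^*k]_R$, and similarly for $K$. By (K3), $X$ has one
  cell in each of the dimensions $2,4,\dots,2m$. Since $\pi_*k$ is even,
  induction over the cells shows that $k^*(X)$ is free over
  $\What[\beta]$ on classes $f_1,\dots,f_m$ with $|f_j|=2j$ and
  $\varepsilon f_j\neq0$. In particular $k^*(X)$ embeds in
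  $K^*(X)=k^*(X)[\beta^{-1}]$, and $k^{2m}(X)=\What f_m$.

  Applying $L$ to $e^j$ gives a class $e_j\in K^{2j}(X)$. It lies in
  $k^{2j}(X)$, because $e^j$ factors through the smash power
  $(\HP^m)^{\wedge j}$, whose cells have stem at least $2j$. Now $L$
  commutes with mapping out of a finite cell spectrum, and it preserves
  $\pi_{**}$-isomorphisms. So (K3) shows that $e_1,\dots,e_m$ is a basis
  of $K^*(X)$ over $\What[\beta^{\pm1}]$. It follows that $e_m$ is a unit
  multiple of $f_m$, and so $\varepsilon e_m\neq0$.

  Since $\Psi$ is multiplicative, \eqref{eq:adams} gives
  $\psi(\beta x)=9\beta\psi(x)$ for $x\in k^*(X)$, and
  $\psi(e_j)=\sum_i\binom{j}{i}(-\beta/3)^ie_{j+2i}$. Subtracting the
  identity and cancelling $\beta$, we find
  \begin{equation*}
    \varphi(\beta x)=8x+9\beta\varphi(x),\qquad
    \varphi(e_j)\equiv-\tfrac{j}{3}\,e_{j+2}\pmod{\beta}.
  \end{equation*}
  The first formula shows that $\varphi$ preserves $J=(2,\beta)k^*(X)$.
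  The second gives $\varphi(e_j)\equiv e_{j+2}\pmod J$ for odd $j$.
  Therefore $\varphi^n(e_1)\equiv e_m\pmod J$. As $\varepsilon$
  annihilates $J$, we conclude that
  $\varepsilon\varphi^n(e_1)=\varepsilon e_m\neq0$.
\end{proof}

\begin{proof}[Proof of theorem \ref{thm:main}]
  By \eqref{eq:adams}, $\varphi(\beta^n)=(9^n-1)\beta^{n-1}$. Proposition
  \ref{prop:fiber} thus gives exact sequences
  \begin{equation*}
    0\to\pi_{4n}R\to\What\beta^n\xrightarrow{9^n-1}\What\beta^{n-1}
    \xrightarrow{\partial}\pi_{4n-1}R\to0
  \end{equation*}
  for $n\geq1$, and shows that the other positive homotopy groups of $R$
  vanish. The integers $9^n-1$ and $8n$ have the same 2-adic valuation.
  On the other hand $d(P^n)=8nP^{n-1}v$. We obtain a $\What$-linear
  isomorphism from $H_*(\What[P,v]/(v^2),d)$ to $\pi_*R$ as follows. Send
  a cycle $aP^n$ to the unique class with image $a\beta^n$ in $\pi_*k$,
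  and send $aP^nv$ to $\partial(a\beta^n)$.

  This isomorphism respects products of two even classes, because
  $\pi_*R\to\pi_*k$ is a ring map that is injective in even degrees. It
  respects products of an even class with an odd class, because
  $\partial$ is $\pi_*R$-linear. A product of two odd classes has degree
  2 modulo 4 and vanishes on both sides.
\end{proof}

\section{Fields of cohomological dimension at most 2}
\label{sec:cd2}

The following is the main theorem of \cite[\S3]{Wilson}.

\begin{theorem}
  Let $F$ have characteristic not 2 and $\cd_2(F)\leq2$. Then
  \begin{equation*}
    \Pihat_*(F)[\eta^{-1}]\cong W(F)\twocomp[\eta^{\pm1}][P,v]/(v^2),
  \end{equation*}
  with $v$ in stem 3 and $P$ in stem 4. So $\Pihat_t(F)[\eta^{-1}]$ is
  $W(F)\twocomp[\eta^{\pm1}]$ when $t\geq0$ and $t\equiv0,3\bmod4$, and is
  zero otherwise.
\end{theorem}

\begin{proof}
  The cube of the fundamental ideal of $W(F)$ vanishes, by the Milnor
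  conjecture \cite{OVV} and the Arason--Pfister theorem \cite{EKM}. Hence
  $8=0$ in $W(F)$, and $d=0$ in theorem \ref{thm:main}.
\end{proof}

\section{The field of rational numbers}
\label{sec:Q}

The signature and the residue maps give $W(\bbQ)=\bbZ\oplus T$, where
\begin{equation*}
  T\cong\bbZ/2\oplus\bigoplus_{p\equiv3\,(4)}\bbZ/4\oplus
  \bigoplus_{p\equiv1\,(4)}(\bbZ/2)^2
\end{equation*}
is the kernel of the signature \cite[Chapter IV, \S2]{MH}. As an ideal,
$T$ is generated by the classes $\eta[\ell]=\langle\ell\rangle-1$ for
$\ell$ prime, since the quotient by these classes is generated by
$\langle1\rangle$. Put $M=T[\eta^{\pm1}]$. This is the module $M$ of
\cite[\S4]{Wilson}, whose generators are to be read as the classes
$[\ell]$. The following is the main theorem of that section.

\begin{theorem}
  With $\nu_2$ the 2-adic valuation, there are isomorphisms of
  $W(\bbQ)\twocomp[\eta^{\pm1}]$-modules
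  \begin{equation*}
    \Pihat_t(\bbQ)[\eta^{-1}]\cong
    \begin{cases}
      W(\bbQ)\twocomp[\eta^{\pm1}] & t=0\\
      W(\bbQ)\twocomp[\eta^{\pm1}]/2^{\nu_2(t+1)+1}
        & t\geq3,\ t\equiv3\bmod4\\
      M & t\geq4,\ t\equiv0\bmod4\\
      0 & \text{otherwise.}
    \end{cases}
  \end{equation*}
  For $n\geq1$, stem $4n-1$ is generated by $P^{n-1}v$, and stem $4n$ is
  generated by the classes $[\ell]P^n$ with $\ell$ prime. Any two classes
  in stems congruent to 3 modulo 4 have product zero. For primes $q,\ell$
  and $i,j\geq0$,
  \begin{equation*}
    [q]P^i\cdot[\ell]P^j=[q]\cdot[\ell]P^{i+j},\qquad
    [\ell]P^i\cdot P^jv=[\ell]\cdot P^{i+j}v.
  \end{equation*}
  Moreover $[q]\cdot[\ell]P^j=0$ whenever $q$ is a prime or $-1$ and
  $[q][\ell]=0$ in $K^M_2(\bbQ)/2$.
\end{theorem}

\begin{proof}
  Since $4T=0$, we have $\What=\bbZ_2\oplus T$, and multiplication by
  $8n$ has kernel $T$ for all $n\geq1$. If $t=4n-1$, then $8n=2(t+1)$.
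  The groups, generators and product formulas now follow from theorem
  \ref{thm:main}. Finally, if $[q][\ell]=0$ in $K^M_2(\bbQ)/2$, then the
  quaternion algebra $(q,\ell)$ splits. Its norm form
  $(\langle q\rangle-1)(\langle\ell\rangle-1)$ is then zero in $W(\bbQ)$.
\end{proof}

\end{document}
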